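\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Total Q-Curvature and Isoperimetric Deficit]{A Short Proof of the
Total Q-Curvature Bound and the Isoperimetric Deficit Formula for
Conformal Euclidean Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the Ndiaye--Xiao upper bound and
isoperimetric deficit formula for complete conformal metrics on
$\mathbb R^n$, $n\ge3$, whose Q-curvature is integrable and whose scalar
curvature is nonnegative near infinity. Both statements follow from one
comparison between the conformal factor and the counting function of its
Q-curvature.
\end{abstract}
\maketitle

\section{Introduction}

We first fix the notation. The ball in $\mathbb R^n$ of radius $r$ about the
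origin is $B_r$, the volume of $B_1$ is $\omega_n$, and $\sigma$ is the
rotation-invariant probability measure on $\mathbb S=\partial B_1$. We write
$X\lesssim Y$ if $X\le CY$ with $C$ independent of $r$, and $X\sim Y$ if
$X/Y\to1$ as $r\to\infty$. The Fourier transform is
$\widehat\varphi(\xi)=\int e^{-ix\cdot\xi}\varphi(x)\,dx$, and
$$
c_n=2^{n-1}\Gamma(n/2)\pi^{n/2}.
$$
A real function $u\in C^\infty(\mathbb R^n)$ determines the metric
$g=e^{2u}|dx|^2$, in which $B_r$ has volume and boundary area
$$
v_g(B_r)=\int_{B_r}e^{nu}\,dx\quad\hbox{and}\quad
s_g(\partial B_r)=n\omega_nr^{n-1}\int_{\mathbb S}e^{(n-1)u(r\theta)}\,d\sigma(\theta).
$$
The scalar curvature and the Q-curvature of $g$ are
$$
S_g=-2(n-1)e^{-2u}\Big(\Delta u+\frac{n-2}{2}|\nabla u|^2\Big)
\quad\hbox{and}\quad Q_g=e^{-nu}(-\Delta)^{n/2}u.
$$
For odd $n$, as in \cite{NX,Li3}, $(-\Delta)^{n/2}u$ means
$(-\Delta)^{1/2}w$ with $w=(-\Delta)^{(n-1)/2}u$. This presupposes
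$\int|w|(1+|x|)^{-n-1}dx<\infty$. Then $(-\Delta)^{1/2}w$, defined by duality
with Schwartz functions, is continuous and agrees with the usual principal
value integral \cite[Section 2]{Si}.

When $\int|Q_g|\,dv_g<\infty$ we put
$$
f=c_n^{-1}Q_ge^{nu}\in C(\mathbb R^n)\cap L^1(\mathbb R^n)
\quad\hbox{and}\quad\alpha=\int_{\mathbb R^n}f\,dx,
$$
and, following \cite{Fi,CQY}, we call $g$ \emph{normal} if
\begin{equation}\label{normal}
u(x)=u(0)+\int_{\mathbb R^n}\Big(\log\frac{|y|}{|x-y|}\Big)f(y)\,dy.
\end{equation}

For $n=2$, where $Q_g$ is the Gaussian curvature, Cohn-Vossen \cite{CV} and
Huber \cite{Hu} showed that completeness forces $\alpha\le1$, and Finn
\cite{Fi} identified $1-\alpha$ as the isoperimetric ratio at infinity. In
2000 Chang, Qing and Yang \cite{CQY} proved both facts on $\mathbb R^4$ when
$S_g\ge0$ near infinity. In 2005 Fang \cite{Fa} obtained the inequality in
all even dimensions. Ndiaye and Xiao \cite{NX} then obtained the inequality
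and the identity for every $n\ge3$. We prove their theorem in the following
form, in which $S_g^-=\max\{-S_g,0\}$.

\begin{theorem}\label{main}
Let $n\ge3$ and $u\in C^\infty(\mathbb R^n)$, and suppose that
$g=e^{2u}|dx|^2$ is complete and $\int_{\mathbb R^n}|Q_g|\,dv_g<\infty$.
Assume that $S_g\ge0$ outside a compact set, or merely that
\begin{equation}\label{scalar}
\int_{B_r}S_g^-e^{2u}\,dx=o(r^n)\quad\hbox{as}\quad r\to\infty.
\end{equation}
Then
\begin{equation}\label{bound}
\int_{\mathbb R^n}Q_g\,dv_g\le2^{n-1}\Gamma(n/2)\pi^{n/2}
\end{equation}
and
\begin{equation}\label{deficit}
1-\frac{\int_{\mathbb R^n}Q_g\,dv_g}{2^{n-1}\Gamma(n/2)\pi^{n/2}}
=\lim_{r\to\infty}\frac{\big(s_g(\partial B_r)\big)^{n/(n-1)}}
{(n\omega_n^{1/n})^{n/(n-1)}v_g(B_r)}.
\end{equation}
\end{theorem}

Two comments are needed. The first concerns the hypothesis. The abstract of
\cite{NX} assumes nonnegative scalar curvature near infinity, but
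\cite[Theorem 1.1]{NX} writes this as $\liminf_{|x|\to\infty}S_g(x)\ge0$. With
that condition taken literally the statement is false, as Buzano and Nguyen
observed \cite[Remark 1.4]{BN}. Indeed, $u=|x|^2$ gives a complete metric with
$Q_g=0$ and
$$
S_g=-4(n-1)\big(n+(n-2)|x|^2\big)e^{-2|x|^2}\to0,
$$
while the quotient in (\ref{deficit}) is asymptotic to $2r^2$. Condition
(\ref{scalar}) contains the intended hypothesis. It also contains
$\liminf_{|x|\to\infty}e^{2u}S_g\ge0$, and hence the literal hypothesis
whenever $u$ is bounded above. It comes from M. Li \cite[Section 4]{Li1}, who
showed for even $n$ that it characterizes normal metrics. Thus what is
offered here is a new proof, not a new theorem.

The second comment concerns the method. The proofs of the deficit formula in
\cite{CQY,NX,BN,Zh} treat radial metrics first and then replace $u$ by its
spherical mean $\bar u$. They rest on two separate asymptotic results. One is
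the limit of $r\bar u'(r)$, found by solving an ordinary differential equation
or by estimating a singular integral. The other compares the spherical mean of
$e^{pu}$ with $e^{p\bar u}$, and is proved by cutting the potential into three
pieces. The most economical treatment of these two results known to us is
\cite[Section 2]{Li2}. (A further proof by X. Xu is announced in \cite{NX}; we
have not seen it.) We use instead of $\bar u$ the function
\begin{equation}\label{U}
U(r)=u(0)+\int_{B_r}\Big(\log\frac{|y|}{r}\Big)f(y)\,dy.
\end{equation}
For $U$, the first result reduces to the identity $rU'(r)=-\int_{B_r}f$, and
the second follows from the pointwise bound (\ref{kernel}) with no splitting
of the potential. No auxiliary radial metric is needed.

The tools themselves are classical. Up to sign and a constant, $U$ is
Nevanlinna's counting function for the measure $f\,dy$. In the plane it equals
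$\bar u$ by Jensen's formula, and with $B_{r/2}$ in place of $B_r$ it is one of
the three pieces in \cite[Lemma 3.2]{CQY}. Applying Jensen's inequality to the
exponential of a logarithmic potential is the device of Brezis and Merle
\cite{BM}, used for Q-curvature in \cite{Zh,Li1} among other places. Proving
normality by showing that the two sides of (\ref{normal}) differ by a
polynomial is familiar from \cite{Lin,Li1}. We precede that step by a
Caccioppoli estimate for $u$, so that only an $L^1$ bound on the gradient of
the potential is required. This replaces the symmetrization about every point,
the classification of radial solutions and the second-derivative estimates of
\cite{NX}.

Sections 2 and 3 prove (\ref{bound}) and (\ref{deficit}) in the special case
of a normal metric. Section 4 shows that every metric in Theorem \ref{main} is
normal.

\section{Proof of (\ref{bound}) -- Special Case}

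This section compares $u$ with $U$ and deduces (\ref{bound}) for normal
metrics.

\begin{proposition}\label{p1}
Let $n\ge3$ and let $g=e^{2u}|dx|^2$ be complete and normal. If $U$ is given by
(\ref{U}), then:
\begin{enumerate}
\item[\rm(i)] $U\in C^1(0,\infty)$ and $\lim_{r\to\infty}rU'(r)=-\alpha$.
\item[\rm(ii)] For every $p>0$,
$$
\int_{\mathbb S}e^{pu(r\theta)}\,d\sigma(\theta)\sim e^{pU(r)}.
$$
\item[\rm(iii)] $\alpha\le1$, which is (\ref{bound}).
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $\log(|y|/r)=-\int_{|y|}^rds/s$, Fubini's theorem gives
$$
U(r)=u(0)-\int_0^r\Big(\int_{B_s}f\,dy\Big)\frac{ds}{s}.
$$
Hence $rU'(r)=-\int_{B_r}f\,dy\to-\alpha$.

(ii) We may assume $f\not\equiv0$, since otherwise $u$ and $U$ are the same
constant. Subtracting (\ref{U}) from (\ref{normal}), we get
$$
h_r(\theta):=u(r\theta)-U(r)=-\int_{\mathbb R^n}(\log q)f(y)\,dy,
\quad\hbox{where}\quad q=\frac{|r\theta-y|}{\max\{r,|y|\}}.
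$$
Let $\phi\in[0,\pi]$ be the angle between $\theta$ and $y\ne0$. The distance
from $r\theta$ to the line $\mathbb Ry$ is $r\sin\phi$, and the distance from
$y$ to the line $\mathbb R\theta$ is $|y|\sin\phi$. Therefore
$\sin\phi\le q\le2$, and so $|\log q|\le\log(e/\sin\phi)$. If $|y|\le r/2$, we
also have $|q-1|\le|y|/r\le1/2$, and so $|\log q|\le2|y|/r$. Together these
give
\begin{equation}\label{kernel}
|\log q|\le m_r(y)\log\frac{e}{\sin\phi},
\quad\hbox{where}\quad m_r(y)=\min\Big\{1,\frac{2|y|}{r}\Big\}.
\end{equation}
By dominated convergence,
$$
0<\epsilon_r:=\int_{\mathbb R^n}m_r|f|\,dy\to0\quad\hbox{as}\quad r\to\infty.
$$
Now use (\ref{kernel}), Jensen's inequality for the probability measure
$d\mu_r=\epsilon_r^{-1}m_r|f|\,dy$, and Tonelli's theorem:
$$
\int_{\mathbb S}e^{|h_r|/\epsilon_r}\,d\sigma
\le\int_{\mathbb R^n}\int_{\mathbb S}\frac{e}{\sin\phi}\,d\sigma(\theta)\,d\mu_r(y)
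=\frac{e\int_0^\pi\sin^{n-3}\phi\,d\phi}{\int_0^\pi\sin^{n-2}\phi\,d\phi}=:A.
$$
The constant $A$ is finite because $n\ge3$. Once $p\epsilon_r\le1$, H\"older's
inequality yields $\int e^{\pm ph_r}d\sigma\le A^{p\epsilon_r}$. Since
$\int e^{ph_r}d\sigma\int e^{-ph_r}d\sigma\ge1$ by the Cauchy--Schwarz
inequality, it follows that
$$
A^{-p\epsilon_r}\le\int_{\mathbb S}e^{ph_r}\,d\sigma\le A^{p\epsilon_r}.
$$
Both bounds tend to $1$, which proves (ii).

(iii) By completeness every ray has infinite length, that is,
$\int_1^\infty e^{u(r\theta)}dr=\infty$ for all $\theta\in\mathbb S$.
Integrating in $\theta$ and using (ii) with $p=1$, we find
$\int_1^\infty e^{U(r)}dr=\infty$. But $e^{U(r)}=r^{-\alpha+o(1)}$ by (i), so
$\alpha\le1$.
\end{proof}

\section{Proof of (\ref{deficit}) -- Special Case}

For normal metrics, (\ref{deficit}) comes from the cases $p=n-1$ and $p=n$ of
the same comparison.

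\begin{proposition}\label{p2}
Let $g$ and $U$ be as in Proposition \ref{p1}. If
$$
V(r)=v_g(B_r)\quad\hbox{and}\quad W(r)=\omega_nr^ne^{nU(r)},
$$
then:
\begin{enumerate}
\item[\rm(i)] $V'(r)\sim nW(r)/r$ and
$\lim_{r\to\infty}W'(r)/V'(r)=1-\alpha$.
\item[\rm(ii)] $g$ satisfies (\ref{deficit}).
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Proposition \ref{p1} (ii) with $p=n$,
$$
V'(r)=n\omega_nr^{n-1}\int_{\mathbb S}e^{nu(r\theta)}\,d\sigma(\theta)
\sim\frac{nW(r)}{r}.
$$
As $W'(r)=\big(1+rU'(r)\big)nW(r)/r$, the limit follows from Proposition
\ref{p1} (i).

(ii) By Proposition \ref{p1} (ii) with $p=n-1$,
$$
s_g(\partial B_r)\sim n\omega_nr^{n-1}e^{(n-1)U(r)}
=n\omega_n^{1/n}W(r)^{(n-1)/n}.
$$
So we must show that $W/V\to1-\alpha$.

{\it Case 1: $V(r)\to\infty$.} The claim follows from (i) and L'H\^opital's
rule, in the form that requires only the denominator to tend to infinity.

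{\it Case 2: $V$ is bounded.} Then $V'$ is integrable on $(1,\infty)$, and by
(i) so are $W'$ and $W/r$. The integrability of $W'$ shows that $W$ has a limit
at infinity, and that of $W/r$ shows that the limit is $0$. Hence $W/V\to0$. A
positive function tending to $0$ cannot be eventually increasing, so (i)
excludes $\alpha<1$. By Proposition \ref{p1} (iii), $1-\alpha=0$, as required.
\end{proof}

\section{Proof of (\ref{bound}) and (\ref{deficit}) -- General Case}

It remains to derive (\ref{normal}) from (\ref{scalar}). This is the only place
where the scalar curvature enters.

\begin{proposition}\label{p3}
Under the assumptions of Theorem \ref{main}, and with $k(x)=-x/|x|^2$:
\begin{enumerate}
\item[\rm(i)] $\int_{B_r}|\nabla u|\,dx=o(r^n)$ as $r\to\infty$, and $u$ is a
tempered distribution.
\item[\rm(ii)] $\widehat k(\xi)=ic_n\xi/|\xi|^n$, and
$\widehat{\nabla u}=\widehat k\,\widehat f$ on $\mathbb R^n\setminus\{0\}$.
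\item[\rm(iii)] $g$ is normal, and so satisfies (\ref{bound}) and
(\ref{deficit}).
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $n\ge3$, the formula for $S_g$ gives
$$
|\nabla u|^2\le(n-2)|\nabla u|^2\le-2\Delta u+S_g^-e^{2u}.
$$
Choose $\eta\in C_c^\infty(B_{2r})$ with $0\le\eta\le1$, $\eta=1$ on $B_r$ and
$|\nabla\eta|\le2/r$. Multiplying by $\eta^2$, integrating by parts and using
(\ref{scalar}), we obtain
\begin{align*}
\int\eta^2|\nabla u|^2\,dx
&\le4\int\eta\,\nabla\eta\cdot\nabla u\,dx+o(r^n)\\
&\le\frac12\int\eta^2|\nabla u|^2\,dx+8\int|\nabla\eta|^2\,dx+o(r^n).
\end{align*}
As $\int|\nabla\eta|^2dx\lesssim r^{n-2}$, this shows
$\int_{B_r}|\nabla u|^2dx=o(r^n)$, and the Cauchy--Schwarz inequality gives the
first assertion. Next, for $r\ge1$ and $0\le s\le r$,
$$
|u(s\theta)|\le\sup_{B_1}|u|+\int_1^r|\nabla u(t\theta)|\,t^{n-1}dt.
$$
Hence $\int_{B_r}|u|\,dx\lesssim r^n\big(1+\int_{B_r}|\nabla u|\,dx\big)
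\lesssim r^{2n}$, so $u$ is tempered.

(ii) We have $k(x)=\int_0^\infty\nabla\big(e^{-t|x|^2}\big)\frac{dt}{2t}$, and
therefore
$$
\widehat k(\xi)=i\xi\int_0^\infty\Big(\frac\pi t\Big)^{n/2}
e^{-|\xi|^2/(4t)}\,\frac{dt}{2t}
=2^{n-1}\Gamma(n/2)\pi^{n/2}\,\frac{i\xi}{|\xi|^n}.
$$
The interchange of integrals is valid after pairing with a Schwartz function,
because $|x|^{-1}$ and $|\xi|^{1-n}$ belong to $L^1+L^\infty$. The second
assertion now follows on multiplying the identity
\begin{equation}\label{symbol}
|\xi|^n\,\widehat u=c_n\widehat f\quad\hbox{on}\quad\mathbb R^n\setminus\{0\}
\end{equation}
by $i\xi/|\xi|^n$. For even $n$, (\ref{symbol}) is the Fourier transform of the
differential equation $(-\Delta)^{n/2}u=c_nf$. For odd $n$, let
$\widehat\varphi\in C_c^\infty(\mathbb R^n\setminus\{0\})$. Then
$(-\Delta)^{1/2}\varphi$ is a Schwartz function, so
$$
c_n\int f\varphi\,dx
=\int\big((-\Delta)^{(n-1)/2}u\big)(-\Delta)^{1/2}\varphi\,dx
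=\int u\,(-\Delta)^{n/2}\varphi\,dx,
$$
which is again (\ref{symbol}).

(iii) Let $v(x)$ be the integral in (\ref{normal}). Then $v(0)=0$, and
$v\in C^1(\mathbb R^n)$ with $\nabla v=k*f$. Indeed, for $x\in B_R$, the kernel
and its $x$-gradient are bounded on $\{|y|\ge2R\}$, while on $B_{2R}$ the
function $f$ is bounded and $\log|\cdot|$ has a locally integrable gradient.
Uniformly in $y$ we have
$$
\int_{B_r}\frac{dx}{|x-y|}\le\int_{|x-y|<r}\frac{dx}{|x-y|}+\omega_nr^{n-1}
\lesssim r^{n-1},
$$
so $\int_{B_r}|\nabla v|\,dx\lesssim r^{n-1}\|f\|_{L^1}$. With (i), this shows
that $P=\nabla u-\nabla v$ satisfies
\begin{equation}\label{small}
\int_{B_r}|P|\,dx=o(r^n).
\end{equation}

Since $k$ and $\widehat k$ lie in $L^1+L^\infty$, the formula
$\widehat{k*f}=\widehat k\,\widehat f$ extends by density from Schwartz
functions to $f\in L^1$. By (ii), $\widehat P$ is therefore supported at the
origin, and so the components of $P$ are polynomials. If $P$ were nonzero and
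of degree $d$, scaling would give $\int_{B_r}|P|\,dx\sim cr^{n+d}$ with $c>0$,
contrary to (\ref{small}). Thus $P=0$ and $u=u(0)+v$, which is (\ref{normal}).
Propositions \ref{p1} (iii) and \ref{p2} (ii) now give (\ref{bound}) and
(\ref{deficit}), and Theorem \ref{main} is proved.
\end{proof}

The definition of $(-\Delta)^{n/2}$ was used only through (\ref{symbol}) and
the continuity of $f$. The proof therefore applies equally to any other
odd-dimensional convention with these two properties.

\begin{thebibliography}{99}

\bibitem{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up
behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial
Differential Equations \textbf{16} (1991), 1223--1253.

\bibitem{BN} R. Buzano and H. T. Nguyen, \emph{The higher-dimensional
Chern-Gauss-Bonnet formula for singular conformally flat manifolds},
arXiv:1703.05723.

\bibitem{CQY} S.-Y. A. Chang, J. Qing and P. C. Yang, \emph{On the
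Chern-Gauss-Bonnet integral for conformal metrics on $\mathbb R^4$}, Duke Math.
J. \textbf{103} (2000), 523--544.

\bibitem{CV} S. Cohn-Vossen, \emph{K\"urzeste Wege und Totalkr\"ummung auf
Fl\"achen}, Compositio Math. \textbf{2} (1935), 69--133.

\bibitem{Fa} H. Fang, \emph{On a conformal Gauss-Bonnet-Chern inequality for
LCF manifolds and related topics}, Calc. Var. Partial Differential Equations
\textbf{23} (2005), 469--496.

\bibitem{Fi} R. Finn, \emph{On a class of conformal metrics, with application
to differential geometry in the large}, Comment. Math. Helv. \textbf{40}
(1965), 1--30.

\bibitem{Hu} A. Huber, \emph{On subharmonic functions and differential geometry
in the large}, Comment. Math. Helv. \textbf{32} (1957), 13--72.

\bibitem{Li1} M. Li, \emph{The total Q-curvature, volume entropy and polynomial
growth polyharmonic functions}, Adv. Math. \textbf{450} (2024), Paper No.
109768; arXiv:2306.15623.

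\bibitem{Li2} M. Li, \emph{Conformal metrics with finite total Q-curvature
revisited}, arXiv:2405.09872.

\bibitem{Li3} M. Li, \emph{The total Q-curvature, volume entropy and polynomial
growth polyharmonic functions (II)}, arXiv:2408.03640.

\bibitem{Lin} C.-S. Lin, \emph{A classification of solutions of a conformally
invariant fourth order equation in $\mathbb R^n$}, Comment. Math. Helv.
\textbf{73} (1998), 206--231.

\bibitem{NX} C. B. Ndiaye and J. Xiao, \emph{An upper bound of the total
Q-curvature and its isoperimetric deficit for higher-dimensional conformal
Euclidean metrics}, Calc. Var. Partial Differential Equations \textbf{38}
(2010), 1--27; arXiv:0712.1754.

\bibitem{Si} L. Silvestre, \emph{Regularity of the obstacle problem for a
fractional power of the Laplace operator}, Comm. Pure Appl. Math. \textbf{60}
(2007), 67--112.

\bibitem{Zh} S. Zhang, \emph{The sharp type Chern-Gauss-Bonnet integral and
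asymptotic behavior}, arXiv:2205.10817.

\end{thebibliography}

\end{document}
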